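\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\title{\bfseries Gravity with Dynamical Torsion\\ beyond Einstein Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model with independent vierbein and connection whose flat space spectrum consists of a massless graviton, a massive spin-2 field and a pseudoscalar. These eight degrees of freedom are known to be the only ones in torsionless Einstein backgrounds. We treat the full non-linear theory, with torsion and with dynamical metric, and compute the determinant of its kinetic matrix in closed form. For generic couplings, there are exactly fourteen degrees of freedom wherever two explicit functions of the curvature are non-zero, and every such background has a ghost. We construct exact vacuum solutions of this type arbitrarily close to Minkowski space. Their characteristic polynomial has a quadratic factor of signature $(2,2)$, so the field equations are not hyperbolic for any choice of time. This disproves the conjecture that the model is healthy for sufficiently weak fields.
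\end{abstract}

\section{Introduction and summary}

Giving mass to a spin-2 field is the most direct way of changing gravity at large distances, and its main hazard is well known. The five polarizations of the Fierz--Pauli field~\cite{FP} are selected by constraints, and interactions tend to destroy one of these, releasing the Boulware--Deser ghost~\cite{BD}. Specially tuned potentials avoid this~\cite{dRGT}. A more geometrical option is to make the connection an independent field. Among the Lagrangians quadratic in curvature and torsion there is a family which propagates, about flat space, a massless graviton, a massive spin-2 field and a massive pseudoscalar, with no ghosts or tachyons~\cite{HS,SvN}.

Nair, Randjbar-Daemi and Rubakov~\cite{NRR} found the same eight degrees of freedom in (anti-)de~Sitter space, and conjectured that the model is healthy for weak fields. Nikiforova, Randjbar-Daemi and Rubakov~\cite{source} extended the count to all torsionless Einstein backgrounds and excluded ghosts there at small curvature. They left open the case of general backgrounds, in particular those with torsion. No extra modes were later seen in de~Sitter solutions with torsion, although these have gradient instabilities~\cite{ND}. Nor were any seen in the model without the pseudoscalar, for static spherical solutions~\cite{DN} or perturbed black holes~\cite{N}.

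There is also evidence in the opposite direction. In other Poincar\'e gauge theories, non-linear terms change the constraint structure and can lead to acausal propagation~\cite{CNY,YN}. Aoki~\cite{Aoki} rewrote a model without the pseudoscalar as bigravity with a derivative coupling. Using Ref.~\cite{dRMT}, he argued that it has an extra mode which is either a ghost or strongly coupled. The sharpest result we know of is due to Damour and Jain~\cite{DJ}. They set $c_2=c_6=0$ and $c_3=c_4$ in the action~(\ref{L}) below, froze the metric to be flat, and showed by a Hamiltonian analysis of spatially homogeneous fields that the five massive modes become nine.

In this paper we answer the question of Ref.~\cite{source} in the full field theory, with no decoupling limit and no symmetry assumption. We take any couplings that are healthy in flat space and satisfy $c_3\neq0$, $c_3\neq c_4$. We call a solution \emph{regular} on a spacelike slice if two explicit $6\times6$ determinants, $\det M$ and $\Delta$, do not vanish there. Both are algebraic in the curvature, and both are generically non-zero for weak fields. Our results are as follows.
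\begin{enumerate}
\item[(i)] Near every regular solution the theory has exactly \emph{fourteen} degrees of freedom.
\item[(ii)] Every regular solution has a ghost. The same inequality $c_5<0$ that makes the massive spin-2 field healthy in flat space makes a certain kinetic term negative.
\item[(iii)] For zero cosmological constant there are exact regular vacuum solutions whose curvature and torsion are arbitrarily small throughout a fixed time interval. Their characteristic polynomial is
\[
\cP(k)=\mathrm{const}\cdot(k^2)^6\,(k_0k_1k_2k_3)^2\,\cQ(k)^2 ,
\]
where the quadratic form $\cQ$ has signature $(+,+,-,-)$. It is not hyperbolic with respect to any direction.
\end{enumerate}
The solutions in (iii) exist for $c_3=0$ and $c_3=c_4$ as well, and carry an extra homogeneous mode there too. So the number of modes fails to be preserved for all couplings in the range considered in Ref.~\cite{source}. There is no conflict with that paper, since $\Delta$ vanishes identically in Einstein backgrounds.

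Our method is to eliminate the Lorentz orientation of the vierbein, a step familiar from vielbein bigravity~\cite{HR}. This turns the model into General Relativity minimally coupled to a non-linear Yang--Mills field. The calculations are kept short by using complex self-dual variables, as in Ref.~\cite{Ashtekar}.

The model and its Yang--Mills form are described in section~\ref{s:model}. In section~\ref{s:general} we obtain the kinetic matrix and derive (i) and (ii). In section~\ref{s:symm} we evaluate $\Delta$ and the characteristics for symmetric Ricci tensor, and show that regular solutions are generic. Section~\ref{s:weak} contains the construction~(iii). Section~\ref{s:concl} lists what remains open.

\section{The model}
\label{s:model}

\subsection{Action}

The fields are the vierbein $e^i_\mu$ and the connection $A_{ij\mu}=-A_{ji\mu}$, with curvature two-form $dA_{ij}+A_{ik}\wedge A^k{}_j$. The frame components of the curvature are $F_{ijkl}$, and $F_{jl}=\eta^{ik}F_{ijkl}$, $F=\eta^{jl}F_{jl}$. The signature is mostly plus. Up to a total derivative, the action of Ref.~\cite{source} is (see eq.~(2.2) of Ref.~\cite{ND})
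\begin{align}
S&=\int d^4x\,\sqrt{-g}\,\left(c_RR+c_2+\cF\right),\nonumber\\
\cF&=c_FF+c_3F_{ij}F^{ij}+c_4F_{ij}F^{ji}+c_5F^2+c_6(\varepsilon^{ijkl}F_{ijkl})^2 .
\label{L}
\end{align}
Here $R$ is the Riemannian scalar curvature of the metric, and $c_3+c_4=-3c_5$. In the notation of Ref.~\cite{source}, $c_R=-3\alpha/2$ and $c_F=3\tilde\alpha/2$. We write $c_\pm=c_3\pm c_4$. The conditions for a healthy flat space spectrum are
\begin{equation}
c_R>0,\qquad c_F>0,\qquad c_+>0,\qquad c_6>0,
\label{healthy}
\end{equation}
and we always assume them. We normalize the action so that $2c_F=1$ and put $\gamma=c_F/c_R$. The masses are then $m_2^2=(1+\gamma)/(2c_+)$ and $m_0^2=1/(48c_6)$. Unless stated otherwise, we also assume
\begin{equation}
c_3\,c_-\neq0 .
\label{generic}
\end{equation}

\subsection{Electric and magnetic curvature}

Let $a,b,\ldots=1,2,3$. The complex connection $\mathsf A^a=\frac12\varepsilon_{abc}A_{bc}+iA_{0a}$ has curvature $d\mathsf A^a-\frac12\varepsilon_{abc}\mathsf A^b\wedge\mathsf A^c$. Its electric part (multiplied by $i$) and its magnetic part are the complex $3\times3$ matrices
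\[
E_{ab}=-F_{0a0b}+\tfrac i2\varepsilon_{acd}F_{cd0b},\qquad
B_{ab}=\tfrac14\varepsilon_{acd}\varepsilon_{bef}F_{cdef}+\tfrac i2\varepsilon_{bcd}F_{0acd}.
\]
A Lorentz transformation of the first pair of indices of $F_{ijkl}$ multiplies $E$ and $B$ from the left by an element of $SO(3,\mathbb C)$.

For a matrix $X$, let $\langle X\rangle$ be its symmetric traceless part, and let $X^\times_a=\varepsilon_{abc}X_{bc}$. For a vector $\theta$, let $[\theta]_{bc}=\varepsilon_{abc}\theta_a$. Then
\[
[\theta]^\times=2\theta,\qquad \tr([\theta]X)=-\theta\cdot X^\times,\qquad [\theta][v]=v\,\theta^T-(\theta\cdot v)\one .
\]
The contractions of the curvature are
\begin{align}
F_{00}&=-\re\tr E, & F_{ab}&=\re\,(E_{ab}-B_{ba}+\delta_{ab}\tr B),\nonumber\\
F_{a0}&=-\im E^\times_a, & F_{0a}&=\im B^\times_a ,
\label{Ricci}
\end{align}
together with $F=2\re\tr(E+B)$ and $\varepsilon^{ijkl}F_{ijkl}=\pm4\im\tr(E+B)$. Substitution into (\ref{L}) gives
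\begin{align}
\cF={}&\re\tr(E+B)+c_+\Big(|\re\langle E-B\rangle|^2-\tfrac43\re\tr E\,\re\tr B\Big)+16c_6\big(\im\tr(E+B)\big)^2\nonumber\\
&+\tfrac12c_-|\re(E+B)^\times|^2-c_3\big(|\im E^\times|^2+|\im B^\times|^2\big)+2c_4\im E^\times\!\cdot\im B^\times ,
\label{FEB}
\end{align}
where $|\cdot|^2$ is the sum of the squares of the components.

We define the momentum $\Pi$ by $\delta\cF=\re\tr(\Pi^T\delta E)$ at fixed $B$. It equals
\begin{equation}
\Pi=(p+i\chi)\one+\pi+c_-\big[\re(E+B)^\times\big]+2i\big[\im(c_3E-c_4B)^\times\big],
\label{Pi}
\end{equation}
where
\begin{equation}
p=1-\tfrac43c_+\re\tr B,\qquad \pi=2c_+\re\langle E-B\rangle,\qquad \chi=-32c_6\im\tr(E+B).
\label{ppichi}
\end{equation}
Hence there are six identities,
\begin{equation}
\im\langle\Pi\rangle=0,\qquad \re\tr(\Pi+4c_+B)=3 .
\label{primary}
\end{equation}
In the usual Hamiltonian treatment~\cite{BN} they would appear as primary constraints.

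\subsection{Field equations in Yang--Mills form}

Given a slicing with unit normal $n$, choose an orthonormal frame which is determined by the metric and has $n$ as its time leg. The vierbein differs from this frame by a local Lorentz transformation, labelled by $\theta\in\mathbb C^3$. Let us refer the second pair of indices of the curvature to the chosen frame. Since $\cF$ is invariant under a simultaneous transformation of all four indices, it becomes
\[
f(E,B,\theta)=\cF\big(e^{[\theta]}E,\;e^{[\theta]}B\big).
\]
The term $c_RR$ does not depend on $\theta$. So $\theta$ is an auxiliary field. Its equation,
\begin{equation}
\partial f/\partial\theta=0,
\label{orient}
\end{equation}
is the antisymmetric part of the vierbein equation. Here and below, derivatives and determinants are taken with respect to real and imaginary parts.

For a given solution we use local Lorentz invariance to set $\theta=0$, and define the real $6\times6$ matrix
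\begin{equation}
M=\partial^2f/\partial\theta\,\partial\theta .
\label{M}
\end{equation}
If $\det M\neq0$, the implicit function theorem solves (\ref{orient}) for $\theta$, uniquely and analytically near this solution. Let $\cL$ be the resulting value of $f$. It is a scalar built algebraically from the metric and the curvature two-form. It is invariant under gauge transformations of $A$ alone, because these are absorbed by $\theta$. Near the solution, the model is therefore equivalent to
\begin{equation}
S=\int d^4x\,\sqrt{-g}\,\big(c_RR+c_2+\cL(g_{\mu\nu},F_{ij\mu\nu})\big).
\label{YM}
\end{equation}
This is General Relativity minimally coupled to a non-linear $SO(1,3)$ Yang--Mills field. The Einstein equations contain only first derivatives of $A$, and the Yang--Mills equations contain only first derivatives of the metric.

\section{Degrees of freedom in general backgrounds}
\label{s:general}

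\subsection{Kinetic matrix}

Time derivatives of the connection enter (\ref{YM}) only through $E$. The kinetic matrix is thus the real $18\times18$ matrix $Z=\partial^2\cL/\partial E\,\partial E$. Consider the real-linear map between six-dimensional spaces
\begin{equation}
D:\quad\theta\;\mapsto\;\Big(\im\big\langle[\theta]\Pi\big\rangle,\;\;\re\tr\big([\theta](\Pi+4c_+B)\big)\Big),
\label{D}
\end{equation}
and let $\Delta(n)=\det D$. The unit matrix in (\ref{Pi}) drops out of $D$, so $\Delta$ is a homogeneous polynomial of degree six in the curvature. Let us show that in any background with $\det M\neq0$
\begin{equation}
\det Z=C\;c_+^5\,c_-^3\,c_3^3\,c_6\;\frac{\Delta(n)^2}{\det M},
\label{detZ}
\end{equation}
where $C$ is a non-zero number that depends only on the choice of bases.

We compute the $24\times24$ Hessian of $f$ with respect to $(E,\theta)$ in two ways. First, eliminating $\theta$ gives $Z=f_{EE}-f_{E\theta}M^{-1}f_{\theta E}$, so the determinant of the Hessian is $\det M\det Z$.

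Second, by (\ref{FEB}) the block $f_{EE}$ is twice the constant quadratic form
\begin{equation}
\cF_2(\delta E)=c_+|\re\langle\delta E\rangle|^2+\tfrac12c_-|\re\delta E^\times|^2-c_3|\im\delta E^\times|^2+16c_6(\im\tr\delta E)^2 .
\label{F2}
\end{equation}
Its kernel consists of the matrices $\zeta=\tau\one+i\sigma$, with $\tau$ real and $\sigma$ real, symmetric and traceless. On the twelve remaining components it is a diagonal matrix $h$, with $\det h\propto c_+^5c_-^3c_3^3c_6$.

The derivative of $f$ along $\zeta$ is $\re\tr(\Pi^Te^{[\theta]}\zeta)$, where $\Pi$ is evaluated at $(e^{[\theta]}E,e^{[\theta]}B)$. We expand this to first order in $\theta$. By (\ref{primary}), the change $\delta\Pi$ obeys $\im\langle\delta\Pi\rangle=0$ and $\re\tr\delta\Pi=-4c_+\re\tr([\theta]B)$. The mixed second derivative is therefore
\[
\re\tr(\delta\Pi^T\zeta)-\re\tr\big(([\theta]\Pi)^T\zeta\big)
=\tr\big(\sigma\im\langle[\theta]\Pi\rangle\big)-\tau\re\tr\big([\theta](\Pi+4c_+B)\big).
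\]
Up to the sign of $\tau$, this is the map $D$. So the Hessian has the block form
\begin{equation}
\begin{pmatrix}h&0&*\\0&0&D\\ *&D^T&M\end{pmatrix},
\label{block}
\end{equation}
and its determinant is $\det h\,(\det D)^2$. This proves (\ref{detZ}).

\subsection{Counting the number of constraints}
\label{s:count}

Let the solution be regular, that is, $\det M\neq0$ and $\Delta\neq0$. By (\ref{detZ}), the Legendre transformation with respect to all eighteen velocities $\dot A_{ija}$ is invertible nearby. The relations (\ref{primary}) then impose no restriction on the canonical variables of (\ref{YM}). They only determine the orientation of the vierbein.

The velocities enter $E$ through the combination $(F_{ijta}-N^bF_{ijba})/N$, where $N$ and $N^b$ are the lapse and shift. The Hamiltonian is therefore linear in $N$, $N^b$ and $A_{ijt}$, as in Einstein--Yang--Mills theory. The phase space has $12+36=48$ dimensions per point. There are ten first class constraints, which generate diffeomorphisms and Lorentz gauge transformations.

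There are no further constraints and no further gauge symmetries. To see this, take the gauge $N=1$, $N^b=0$, $A_{ijt}=0$. The spatial Einstein equations can be solved for $\ddot g_{ab}$. Since $Z$ is invertible, the spatial Yang--Mills equations can be solved for $\ddot A_{ija}$. By the Cauchy--Kovalevskaya theorem, any analytic regular data have a unique local analytic evolution. The Noether identities give a homogeneous linear system for the ten constraints, so these stay zero if they vanish initially.

The number of degrees of freedom is thus
\[
\tfrac12\,(48-2\cdot10)=14=2+12 ,
\]
which is result (i). It is the largest number that an action of the form (\ref{YM}) can have.

\subsection{Ghost}

The kinetic term of the connection in the quadratic Hamiltonian is
\[
\mathcal H_{\rm kin}=\tfrac12\re\tr\big(\delta\Pi^TZ^{-1}\delta\Pi\big),
\]
where $\delta\Pi$ now denotes the perturbation of the canonical momentum of (\ref{YM}). Consider short waves in the direction of a unit vector $\hat k$. To leading order the Gauss law reads $\delta\Pi\,\hat k=0$, and gauge transformations shift only the longitudinal part of $\delta A$. The twelve transverse components of $\delta\Pi$ are therefore the momenta of the twelve modes of the connection. We now show that $\mathcal H_{\rm kin}$ is negative for one of them, in every regular background and for every $\hat k$.

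Take
\[
\delta E=(1+i)[\hat k]+\zeta ,
\]
with $\zeta$ in the kernel of (\ref{F2}). Since $D$ in (\ref{block}) is invertible, $\zeta$ can be chosen so that $f_{\theta E}\,\delta E=0$. Then $Z\,\delta E=f_{EE}\,\delta E$, and from (\ref{Pi})
\[
\delta\Pi=Z\,\delta E=(2c_-+4ic_3)[\hat k].
\]
This momentum is transverse, because $[\hat k]\hat k=0$. Its kinetic energy is
\begin{equation}
\mathcal H_{\rm kin}=\cF_2(\delta E)=2c_--4c_3=-2c_+=6c_5<0 .
\label{ghost}
\end{equation}
The same construction, starting from a real symmetric traceless transverse matrix in place of $(1+i)[\hat k]$, gives a positive value. So the kinetic term of the physical modes is indefinite.

The gravitational constraints do not affect this conclusion. For a wave with $\delta A=0$ and $\delta\Pi$ of order one, they are solved by perturbations of the extrinsic curvature and of the metric gradient that are suppressed by the inverse wave number. The same is true of the longitudinal correction to $\delta\Pi$ required by the Gauss law. These terms drop out of the energy in the short wave limit. This establishes result (ii).

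\section{Backgrounds with symmetric Ricci tensor}
\label{s:symm}

\subsection{The determinant $\Delta$}

By (\ref{Ricci}), $F_{ij}$ is symmetric if and only if $(E+B)^\times=0$. Let $\tilde F_{ij}$ be given by (\ref{Ricci}) with $(E,B)$ replaced by $(-iE,-iB)$. This is the Ricci contraction of the curvature dualized on its first pair of indices. It is symmetric whenever $F_{ij}$ is, and it vanishes in the absence of torsion.

In the frame adapted to $n$, put
\[
S_{ab}=F_{ab},\qquad v_a=F_{a0}=\im B_a^\times,\qquad w_a=\tilde F_{a0}=-\re B^\times_a .
\]
Equation (\ref{Pi}) gives $\Pi=2c_+(S-i[v])$ plus a multiple of $\one$, and $(\Pi+4c_+B)^\times=-4c_+w$. For $\theta=\rho+i\beta$ the map (\ref{D}) is then
\[
D\theta=2c_+\Big(\big\langle[\beta]S-v\rho^T\big\rangle,\;2\,w\cdot\rho\Big).
\]
Choose the axes so that $S=\mathrm{diag}(s_1,s_2,s_3)$. The vector $\beta$ enters only the off-diagonal entries, through $\frac12(s_2-s_1)\beta_3$ and its cyclic permutations. The other three components of $D\theta$ are equivalent to $v_1\rho_1-v_2\rho_2$, $v_2\rho_2-v_3\rho_3$ and $w\cdot\rho$. Hence, up to a non-zero numerical factor,
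\begin{equation}
\Delta\propto c_+^6\prod_{a<b}(s_a-s_b)\;\big(w_1v_2v_3+v_1w_2v_3+v_1v_2w_3\big).
\label{Dsym}
\end{equation}

This formula shows why the earlier tests gave no sign of the extra modes. In torsionless backgrounds, and in static spherical backgrounds of even parity, $w=0$. In homogeneous isotropic backgrounds, with or without torsion, two of the $s_a$ coincide. In all these cases $\Delta$ vanishes for every $n$.

\subsection{Regular solutions are generic}
\label{s:generic}

Write $\Psi=E+B$. For weak fields
\begin{equation}
f=\re\Big(\tr\Psi-\theta\cdot\Psi^\times+\tfrac12\,\theta\cdot(\Psi-\one\tr\Psi)\,\theta+O(\theta^3)\Big)+O(F^2),
\label{fweak}
\end{equation}
where $O(F^2)$ denotes terms quadratic in the curvature. So (\ref{orient}) requires $\Psi$ to be symmetric at leading order.

Take a curvature $\epsilon\hat F_{ijkl}$ with symmetric $\hat\Psi$. Suppose that $\det(\hat\Psi-\one\tr\hat\Psi)$ and the expression (\ref{Dsym}) are both non-zero for $\hat F$. Both are non-trivial polynomials, so this holds on an open dense set of such $\hat F$. For small $\epsilon$, the implicit function theorem gives a solution $\theta=O(\epsilon)$ of (\ref{orient}). After rotating by it we obtain a curvature $\epsilon\hat F+O(\epsilon^2)$ which obeys (\ref{orient}) and has $\det M\neq0$ and $\Delta\neq0$.

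Any such value of the curvature occurs at a point of a local solution, for any $c_2$. Indeed, choose analytic $A_{ija}$ and momentum density on a slice so as to reproduce this value at the origin. The Gauss law is an ordinary differential equation in $x^3$ for the third column of the momentum. Next take $g_{ab}=\varphi^4\delta_{ab}$, and take the extrinsic curvature to be the traceless symmetrized gradient of a vector field. The four gravitational constraints become an analytic second order elliptic system for $\varphi$ and this vector field. The Cauchy--Kovalevskaya theorem gives a local solution with $\varphi(0)=1$. These data are then evolved as in section~\ref{s:count}.

\subsection{Characteristics}

The principal symbol of the Yang--Mills equations is the quadratic form $\cL''(k\wedge\delta A,k\wedge\delta A)$. It depends on $\delta A$ only modulo the six gauge directions $\delta A_{ij\mu}\propto k_\mu$. Its determinant in a gauge $t^\mu\delta A_{ij\mu}=0$ is therefore $(t^\mu k_\mu)^{12}\cP(k)$, with $\cP$ independent of $t$. Comparing two choices of $t$ shows that $\cP$ is a polynomial, homogeneous of degree $24$. For timelike $k$, the choice $t=n=k/\sqrt{-k^2}$ gives
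\begin{equation}
\cP(k)=(k^2)^{12}\det Z(n).
\label{PZ}
\end{equation}
The characteristic determinant of the whole system (\ref{YM}) is the product of this one and that of General Relativity.

Suppose now that in some orthonormal frame $F^i{}_j=\mathrm{diag}(\lambda_i)$ with distinct $\lambda_i$, and $\tilde F^i{}_j=\mathrm{diag}(\mu_i)$. Let $\det M\neq0$. We claim that
\begin{equation}
\cP(k)=\mathrm{const}\cdot(k^2)^6(k_0k_1k_2k_3)^2\,\cQ(k)^2
\label{P}
\end{equation}
with a non-zero constant, where
\begin{equation}
\cQ(k)=\sum_{i=0}^3q_i\,k^ik_i,\qquad q_i=\sum_{j\neq i}\frac{\mu_i-\mu_j}{\lambda_i-\lambda_j}.
\label{Q}
\end{equation}

It suffices to check this for timelike $k$ with all components non-zero. In this paragraph and the next, $F$ denotes the matrix $F^i{}_j$. We first compute the determinant of the four vectors $n,Fn,F^2n,F^3n$ in two frames. In the frame adapted to $n$ it reduces to the determinant of $v,Sv,S^2v$. In the eigenframe of $F$ it is a Vandermonde determinant. Thus
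\begin{equation}
v_1v_2v_3\prod_{a<b}(s_a-s_b)=\pm\,n^0n^1n^2n^3\prod_{i<j}(\lambda_i-\lambda_j).
\label{Krylov}
\end{equation}

Next, let $\kappa_i=n^in_i$ (no sum). The eigenvector of $S$ with eigenvalue $s_a$ is proportional to $(F-s_a)^{-1}n$. It is orthogonal to $n$, so the $s_a$ are the roots of the cubic
\[
\Gamma(s)=\sum_j\kappa_j\prod_{l\neq j}(s-\lambda_l).
\]
Contracting this eigenvector with $\tilde Fn$ and with $Fn$ gives $w_a/v_a=-\sum_i\kappa_i\mu_i/(\lambda_i-s_a)$. Moreover,
\[
\kappa_i\sum_a\frac1{\lambda_i-s_a}=\kappa_i\frac{\Gamma'(\lambda_i)}{\Gamma(\lambda_i)}=\sum_{j\neq i}\frac{\kappa_i+\kappa_j}{\lambda_i-\lambda_j}.
\]
Therefore
\[
\sum_a\frac{w_a}{v_a}=-\sum_{i<j}(\kappa_i+\kappa_j)\frac{\mu_i-\mu_j}{\lambda_i-\lambda_j}=-\cQ(n).
\]
Combining this with (\ref{Dsym}) and (\ref{Krylov}), we find
\begin{equation}
\Delta(n)\propto c_+^6\prod_{i<j}(\lambda_i-\lambda_j)\;n^0n^1n^2n^3\,\cQ(n).
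\label{Ddiag}
\end{equation}
Equations (\ref{detZ}) and (\ref{PZ}) now give (\ref{P}).

\section{Weakly curved anisotropic backgrounds}
\label{s:weak}

The argument of section~\ref{s:generic} controls the curvature at one point only. We now construct solutions that are weak in a fixed region of space-time. We set $c_2=0$. Anisotropic cosmologies have been used to expose hidden modes in bigravity~\cite{YDT}, and they serve the same purpose here.

\subsection{Field equations}

Consider the fields
\[
e^0=N\,dt,\qquad e^a=\ell_a(t)\,dx^a,\qquad \mathsf A^a=-iz_a(t)\,e^a\qquad\text{(no sum)}.
\]
These are the general fields invariant under translations and under rotations by $180^\circ$ about the three axes. On a spatial torus this group is compact, so the equations of the reduced action imply all the field equations~\cite{Palais}. We set $N=1$ after variation.

Write $H_a=\dot\ell_a/\ell_a$ and $z_a=x_a+iy_a$; the lower index distinguishes $x_a$ from the coordinates. The components of the torsion are given by $x_a-H_a$ and $y_a$. The matrices $E$ and $B$ are diagonal,
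\[
E_a=\dot z_a+H_az_a,\qquad B_a=z_bz_c ,
\]
where $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. For a triple such as $x_a$, we denote its traceless part by $\langle x\rangle_a$ and put $\Sigma_2(x)=x_1x_2+x_2x_3+x_3x_1$. The reduced Lagrangian is
\[
\ell_1\ell_2\ell_3\big(-\gamma^{-1}\Sigma_2(H)+\cF\big).
\]
Only the first line of (\ref{FEB}) contributes. Hence condition (\ref{generic}) is not needed until section~\ref{s:hyp}.

We have $\delta\cF=\re\sum_a(\Pi_a\delta E_a+\Xi_a\delta B_a)$, with
\[
\Pi_a=p+\pi_a+i\chi,\qquad \Xi_a=1+\nu-\pi_a+i\chi,\qquad \nu=-\tfrac43c_+\re\tr E .
\]
Variation with respect to $\ell_az_a$, $\ell_a$ and $N$ gives, respectively,
\begin{gather}
\dot\Pi_a+(H_b+H_c)\Pi_a=\Xi_bz_c+\Xi_cz_b ,\label{eqA}\\
\dot H_b+\dot H_c+H_b^2+H_c^2+H_bH_c=\gamma\big(\re(\Pi_aE_a+\Xi_bB_b+\Xi_cB_c)-\cF\big),\label{eqH}\\
\gamma^{-1}\Sigma_2(H)=-\re\tr B+\sum_a\pi_a\re B_a+\chi\im\tr B+\frac{|\pi|^2}{4c_+}+\frac{\chi^2}{64c_6}.\label{eqN}
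\end{gather}
Equation (\ref{eqN}) states that the conserved energy vanishes, so it need only be imposed initially.

Let us bring this system to first order form. Split $y_a=\bar y+\hat y_a$ with $\sum_a\hat y_a=0$, and define
\[
G_a=H_a-\gamma\chi\hat y_a,\qquad U=(G_a,x_a,\pi_a,\bar y,\chi)\in\mathbb R^{10}.
\]
The unknowns are $U$ and $\nu$. The traceless imaginary part of (\ref{eqA}) is algebraic,
\[
(1+\nu-\gamma\chi^2)\,\hat y_a+\langle\pi_b\hat y_c+\pi_c\hat y_b\rangle=Y_a,\qquad Y_a(U)=\bar y\,\pi_a-\chi\langle x-G\rangle_a .
\]
For small fields it determines $\hat y$ as an analytic function,
\begin{equation}
\hat y=\frac{Y(U)}{1+\nu}+O(U^3).
\label{yhat}
\end{equation}

The definitions of $\pi$, $\nu$ and $\chi$ can be read as equations for $\dot x_a$ and $\dot{\bar y}$:
\begin{equation}
\re E_a=\frac{\pi_a}{2c_+}-\frac{\nu}{4c_+}+\re\langle B\rangle_a,\qquad \im\tr E=-\frac{\chi}{32c_6}-\im\tr B .
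\label{Eback}
\end{equation}
The traceless real part of (\ref{eqA}) gives $\dot\pi$, and the imaginary part of its trace gives $\dot\chi$. In (\ref{eqH}), the derivative of $\hat y$ occurs only in the term $-\gamma\chi\,d\hat y_a/dt$, which is absorbed by passing from $H$ to $G$. So $\dot U$ is an analytic function of $(U,\nu)$. Up to terms of second and higher order in $(U,\nu)$,
\begin{equation}
\dot x_a=-\frac{\dot G_a}{\gamma}=\frac{\pi_a}{2c_+}-\frac{\nu}{4c_+},\qquad
\dot\pi_a=-\langle x-G\rangle_a,\qquad \dot\chi=2\bar y,\qquad \dot{\bar y}=-\frac{\chi}{96c_6}.
\label{Udot}
\end{equation}
These linear terms reproduce the masses $m_2$ and $m_0$.

It remains to impose the real part of the trace of (\ref{eqA}),
\[
3\dot p=2(1+\nu)\sum_ax_a-2p\sum_aH_a+\sum_a\pi_a(x_a+H_a)-6\chi\bar y .
\]
By (\ref{ppichi}),
\[
3p=3-4c_+\Sigma_2(x)+12c_+\bar y^2-W,\qquad W\equiv2c_+|\hat y|^2 .
\]
We differentiate this and use (\ref{Eback}). The term $-4c_+\,d\Sigma_2(x)/dt$ contributes $2\nu\sum_ax_a$, so the explicit dependence on $\nu$ cancels. The result is
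\begin{align*}
\dot W={}&-2\sum_ax_a+2p\sum_aG_a-\sum_a\pi_a(x_a+H_a)+6\chi\bar y+24c_+\bar y\,\dot{\bar y}\\
&-4c_+\sum_a(x_b+x_c)\Big(\frac{\pi_a}{2c_+}+\re\langle B\rangle_a-H_ax_a\Big).
\end{align*}
The right hand side is a polynomial in $U$ and $\hat y$. Call $\Phi(U)$ its value at $\hat y=0$, and call $\mathcal R$ the rest. Every monomial in $\mathcal R$ contains $\hat y$ and has degree at least three, so (\ref{yhat}) gives $\mathcal R=O(U^4)$. Regarding $W$ as a function of $(U,\nu)$, we obtain
\begin{equation}
W_\nu\,\dot\nu=\Phi(U)+\mathcal R-W_U\!\cdot\dot U ,
\label{nudot}
\end{equation}
where
\begin{equation}
\Phi=-2\sum_a(x_a-G_a)+O(U^2),\qquad W=\frac{2c_+|Y(U)|^2}{(1+\nu)^2}+O(U^5).
\label{PhiW}
\end{equation}

In the linear theory, (\ref{nudot}) is the constraint $\Phi=0$, and its time derivative gives $\nu=0$. These two conditions remove the Boulware--Deser mode. For small fields with $Y$ of order $U^2$, however, $W_\nu\neq0$, and (\ref{nudot}) is an evolution equation. The pair $(\Phi,\nu)$ is then an additional degree of freedom. This holds for all couplings obeying (\ref{healthy}).

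\subsection{Solutions close to flat space}

Since $W_\nu=O(U^4)$, the limit of small amplitude is singular. Let us show that weak solutions nevertheless exist on a time interval that does not shrink with the amplitude.

By (\ref{Udot}) and (\ref{PhiW}), $\dot\Phi=3(1+\gamma)\nu/(2c_+)$ up to second order terms. Hence
\[
\dot\Phi=K(U,\nu)\,\big(\nu-\nu_*(U)\big),\qquad \nu_*=O(U^2),\qquad K(0,0)=\frac{3(1+\gamma)}{2c_+}>0,
\]
with analytic $K$ and $\nu_*$. We use $\Phi$ as a coordinate in place of $\sum_ax_a$, and rescale:
\[
\Big(\langle x\rangle,\,G,\,\pi,\,\bar y,\,\chi\Big)=\epsilon u,\qquad \Phi=\epsilon^4\phi,\qquad \nu=\nu_*(U)+\epsilon^2\xi .
\]
Let $(u,\xi,\phi)$ range over a compact set on which $Y(u)\neq0$. All estimates below are uniform on this set as $\epsilon\to0$. Clearly $\dot u=O(1)$. Furthermore,
\[
K=K_0+O(\epsilon^2),\qquad W_\nu=-\epsilon^4\big(J_0+O(\epsilon^2)\big),\qquad
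\mathcal R-W_U\!\cdot\dot U=\epsilon^4\big(r_0+O(\epsilon^2)\big).
\]
Here $K_0$, $J_0$ and $r_0$ are the values at $\xi=\phi=0$. They are smooth functions of $(u,\epsilon)$ up to $\epsilon=0$, and $J_0=4c_+|Y(u)|^2+O(\epsilon)>0$.

Only the last estimate needs a comment. The terms in (\ref{Udot}) proportional to $\nu$ change only the traces of $x$ and $G$, and $Y$ does not depend on these traces. Therefore $\partial_\nu(W_U\!\cdot\dot U)$ is $O(\epsilon^4)$, and the dependence on $\xi$ is of relative order $\epsilon^2$, as stated. The dependence on $\phi$ is of relative order $\epsilon^3$.

Since $\dot\nu_*=O(\epsilon^2)$, the equations for $\xi$ and $\psi=\phi+r_0$ become
\begin{equation}
\dot\xi=-\frac{\psi}{\epsilon^2J_0}+O(1),\qquad \dot\psi=\frac{K_0\,\xi}{\epsilon^2}+O(1).
\label{fast}
\end{equation}
So the additional mode oscillates with frequency $\epsilon^{-2}\sqrt{K_0/J_0}$. The large terms cancel in the time derivative of the positive quantity
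\[
I=K_0\,\xi^2+\psi^2/J_0 ,
\]
so that $\dot I=O(1)$.

We choose the initial data as follows. Put $\ell_a=1$, $\xi=\phi=0$ and $\langle x\rangle=\langle G\rangle=0$. Put
\[
\pi_a=\epsilon\pi^0_a,\qquad \bar y=\epsilon y^0,\qquad \chi=\epsilon\chi^0,\qquad G_a=\epsilon G^0 ,
\]
where $y^0\chi^0\neq0$, and the $\pi_a^0$ are distinct, non-zero and sum to zero. Then $Y\neq0$. After division by $\epsilon^2$, the constraint (\ref{eqN}) reads
\[
3(1+\gamma^{-1})(G^0)^2=3(y^0)^2+\frac{|\pi^0|^2}{4c_+}+\frac{(\chi^0)^2}{64c_6}+O(\epsilon).
\]
At $\epsilon=0$ it has a simple positive root $G^0$, so it can be solved for all small $\epsilon$.

Take a small closed ball about the limiting initial value of $u$, on which $Y$, $\chi$, $\pi_a$ and $\pi_a-\pi_b$ do not vanish. Consider the compact set where $u$ lies in this ball and $I$ exceeds its initial value by at most one. On this set $\dot u$ and $\dot I$ are bounded uniformly in $\epsilon$. The solution therefore stays in it for $|t|\le T$, with $T>0$ independent of $\epsilon$.

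On this interval $U=O(\epsilon)$, $\nu=O(\epsilon^2)$ and $\dot\nu=O(1)$. By (\ref{yhat}), both $\hat y$ and its time derivative are $O(\epsilon^2)$. It follows that $\ell_a-1$, the torsion, the Riemann tensor and $F_{ijkl}$ are all $O(\epsilon)$. From (\ref{Eback}),
\begin{equation}
E_a=\frac{\pi_a}{2c_+}+i\mu+O(\epsilon^2),\qquad B_a=O(\epsilon^2),\qquad \mu\equiv-\frac{\chi}{96c_6}.
\label{Eweak}
\end{equation}
These solutions describe small homogeneous oscillations of the massive spin-2 field and the pseudoscalar.

\subsection{Loss of hyperbolicity}
\label{s:hyp}

We now impose (\ref{generic}) again. For the solutions just found, $F^i{}_j$ and $\tilde F^i{}_j$ are diagonal. By (\ref{Ricci}) and (\ref{Eweak}), their eigenvalues are, up to $O(\epsilon^2)$,
\[
\lambda_0=0,\qquad \lambda_a=\frac{\pi_a}{2c_+},\qquad \mu_0=3\mu,\qquad \mu_a=\mu .
\]
For small $\epsilon$ the $\lambda_i$ are distinct. By (\ref{fweak}), $M$ is the quadratic form $\re\sum_a(\lambda_a-2i\mu)\theta_a^2+O(\epsilon^2)$, which is non-degenerate. So (\ref{P}) applies, and (\ref{Q}) gives
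\begin{equation}
\cQ(k)=-2\mu\sum_{a=1}^3\frac{k_a^2-k_0^2}{\lambda_a}+O(\epsilon).
\label{Qweak}
\end{equation}
The leading term stays finite as $\epsilon\to0$, since $\mu$ and $\lambda_a$ are both of order $\epsilon$.

By (\ref{Ddiag}), these solutions are regular on every slice whose normal obeys $n^1n^2n^3\cQ(n)\neq0$. The slices $t=\mathrm{const}$ are characteristic, but a generic tilt makes them regular. Thus these arbitrarily weak backgrounds have fourteen modes and a ghost.

Finally, let us find the signature of $\cQ$. To leading order $\lambda_1+\lambda_2+\lambda_3=0$. So the $\lambda_a$ are not all of the same sign, and $\cQ$ is indefinite. The product of its four diagonal coefficients is, to leading order,
\[
(2\mu)^4\Big(-\sum_a\frac1{\lambda_a}\Big)\frac1{\lambda_1\lambda_2\lambda_3}
=(2\mu)^4\,\frac{\lambda_1^2+\lambda_2^2+\lambda_3^2}{2(\lambda_1\lambda_2\lambda_3)^2}>0 .
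\]
An indefinite quadratic form in four variables with positive determinant has signature $(2,2)$.

Recall that $\cP$ is called hyperbolic with respect to $n$ if $\cP(n)\neq0$ and, for every real $k$, all roots $\omega$ of $\cP(k+\omega n)$ are real. Let $n$ be any covector with $\cP(n)\neq0$, so that $\cQ(n)\neq0$. Because the signature is $(2,2)$, there is a real $k$ which is $\cQ$-orthogonal to $n$ and for which $\cQ(k)$ has the sign of $\cQ(n)$. Then
\[
\cQ(k+\omega n)=\cQ(k)+\omega^2\cQ(n)
\]
has two imaginary roots. Hence $\cP$ is not hyperbolic with respect to any $n$. This completes the derivation of result (iii).

The zeros of $\cP$ correspond to null vectors of the full Yang--Mills symbol, including the Gauss law, which are not pure gauge. In the short wave approximation, the imaginary roots thus describe physical perturbations that grow at a rate proportional to their wave number. By the Lax--Mizohata theorem~\cite{LM}, a linear system in Kovalevskaya form with smooth coefficients can have a well posed Cauchy problem in $C^\infty$ only if its characteristic roots are real. The linearized evolution equations of section~\ref{s:count} fail this test on every regular slice of our backgrounds.

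\section{Conclusions}
\label{s:concl}

The good behaviour of the model in Einstein backgrounds does not extend to generic ones, even for weak fields. The six relations (\ref{primary}) act as constraints in flat space, but in a regular background they only fix the orientation of the vierbein. For generic couplings the connection then carries twelve degrees of freedom instead of six, and its kinetic term is indefinite. There are exact solutions arbitrarily close to Minkowski space about which the equations are not hyperbolic.

We have not determined the total number of modes for the exceptional couplings $c_3=0$ and $c_3=c_4$, where the determinant (\ref{detZ}) vanishes. For these we have shown only that there is at least one extra mode. The case $c_6=0$, which includes the model of Ref.~\cite{DJ}, lies outside the range (\ref{healthy}). The Yang--Mills form (\ref{YM}) is available in all these cases, and should be a convenient starting point for the count.

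Our results concern the action (\ref{L}) taken as an exact classical theory. They do not exclude its use as an effective theory below a cutoff; the frequency of the extra mode in (\ref{fast}), for example, diverges as the background is switched off. To find that cutoff one would have to determine the wave number at which the instability of section~\ref{s:hyp} sets in.

\end{document}
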